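\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ul}{{\rm ul}}
\newcommand{\Pa}{\Phi^{\rm app}}
\newcommand{\E}{\mathscr{E}^\delta}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\begin{center}
{\Large\bf Sharp consistency of the Hamiltonian \\[0.5ex]
of the Isobe--Kakinuma model for water waves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the difference between the Hamiltonian of the Isobe--Kakinuma model and Zakharov's Hamiltonian as the shallowness parameter $\delta$ tends to zero. In one and two horizontal dimensions, for positive depth and any choice of exponents in the model, we give necessary and sufficient conditions on the surface, the bottom, and the regularity of the potential for this difference to be of order $\delta^{2s}$. The highest order needs at most half of the derivatives assumed so far. The upper bound remains valid in the presence of shorelines, and we compute its leading term. We also show that no vertical function system of the same size has a better order than the usual ones. In one horizontal dimension, bending the vertical lines raises the order over a variable bottom from $4[N/2]+2$ to $4N+2$.
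\end{abstract}

%------------------------------------------------------------------------------
\section{Introduction}
We consider the potential flow of a layer of water under gravity, in nondimensional variables $(x,z)\in\R^n\times\R$. The water occupies the region
\[
\Omega=\{(x,z)\,;\,\beta(x)<z<\eta(x)\},\qquad \beta=-1+b,
\]
where $\eta$ is the surface elevation and $b$ the bottom topography. We write $H=\eta-\beta$ for the depth, $\zeta=z-\beta(x)$ for the height above the bottom, and $\delta\in(0,1]$ for the ratio of the mean depth to the wavelength. The operators $\nabla$ and $\Delta$ act on $x$, and $\|\cdot\|_r$ is the norm of $H^r(\R^n)$. The velocity potential $\Phi$ is determined by its trace $\phi$ on the surface through
\begin{equation}\label{Laplace}
\begin{cases}
\Delta\Phi+\delta^{-2}\partial_z^2\Phi=0 & \mbox{in }\Omega,\\
\Phi=\phi & \mbox{on } z=\eta,\\
\nabla b\cdot\nabla\Phi-\delta^{-2}\partial_z\Phi=0 & \mbox{on } z=\beta.
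\end{cases}
\end{equation}
By the work of V. E. Zakharov~\cite{Zakharov}, the pair $(\eta,\phi)$ evolves according to the canonical equations for
\begin{equation}\label{Ham}
\mathscr{H}^\delta(\eta,\phi)=\frac12\iint_\Omega\bigl(|\nabla\Phi|^2+\delta^{-2}(\partial_z\Phi)^2\bigr)\dd x\dd z+\frac12\int_{\R^n}\eta^2\dd x.
\end{equation}

The model of M. Isobe~\cite{Isobe} and T. Kakinuma~\cite{Kakinuma} results from restricting the variational principle of J. C. Luke~\cite{Luke} to potentials of the form
\begin{equation}\label{ansatz}
\Pa=\sum_{i=0}^N\zeta^{p_i}\phi_i(x),
\end{equation}
with integers $0=p_0<p_1<\cdots<p_N$. We put $I=\{p_0,\ldots,p_N\}$ and let $K\geq0$ be the largest integer such that
\[
\begin{cases}
\{0,2,4,\ldots,2K\}\subset I & \mbox{if $b$ is constant},\\
\{0,1,2,\ldots,2K\}\subset I & \mbox{otherwise}.
\end{cases}
\]
The two usual choices are the following.
\begin{itemize}
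\item[(H1)] $b=0$ and $p_i=2i$, so that $K=N$.
\item[(H2)] $b$ is arbitrary and $p_i=i$, so that $K=[N/2]$.
\end{itemize}
The initial value problem was solved by Y. Murakami and T. Iguchi~\cite{MI} and by R. Nemoto and T. Iguchi~\cite{NI}. T. Iguchi~\cite{Iguchi1,Iguchi2} justified the model for smooth data, with an error $O(\delta^{4K+2})$, in the cases (H1) and (H2). V. Duch\^ene and T. Iguchi~\cite{DI} proved that the model is a canonical system, whose Hamiltonian $\mathscr{H}^{{\rm IK},\delta}(\eta,\phi)$ is \eqref{Ham} with $\Pa$ in place of $\Phi$. For the difference $\E(\phi)=\mathscr{H}^{{\rm IK},\delta}(\eta,\phi)-\mathscr{H}^\delta(\eta,\phi)$ they obtained, in the same two cases,
\begin{equation}\label{old}
|\E(\phi)|\leq C\delta^{4K+2}\|\nabla\phi\|_{4K+3}\|\nabla\phi\|_0,
\end{equation}
provided that $\inf H>0$, $\eta\in H^m$, and $b\in W^{m+1,\infty}$ with $m\geq4K+4$ and $m>\frac n2+1$; see \cite[Theorem 4.1]{DI}. They extended this result to interfacial waves in~\cite{DI2}.

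The purpose of this paper is to decide, for any $I$ and for $\eta,b\in W^{1,\infty}$, when the estimate
\begin{equation}\label{main}
0\leq\E(\phi)\leq C\delta^{2s}\|\nabla\phi\|_r^2
\end{equation}
holds with $C$ independent of $\delta\in(0,1]$ and $\phi$. In the physical dimensions $n=1,2$ and for $\inf H>0$, Theorem~\ref{iff} shows that it holds if and only if
\begin{equation}\label{conditions}
s\leq\min\{r,2K+1\},\qquad \eta\in B^{s-1}_\ul,\qquad
b\in\begin{cases}H^s_\ul & \mbox{in the critical case},\\ B^s_\ul & \mbox{otherwise}.\end{cases}
\end{equation}
Here $H^s_\ul$ and $B^s_\ul$ are the uniformly local versions of $H^s$ and of the Besov space $B^s_{2,\infty}$. The {\em critical case} means that $s=2K+1$, $2K+1\notin I$, and $b$ is not constant. Thus the order $\delta^{4K+2}$ requires $2K$ derivatives of $\eta$ and $2K+1$ derivatives of $b$ and $\nabla\phi$.

The upper bound (Theorem~\ref{upper}) contains \eqref{old} in every dimension and needs no lower bound on $H$. Theorem~\ref{limit} gives the limit of $\delta^{-4K-2}\E$. Theorem~\ref{barrier} shows that the orders of (H1) and (H2) cannot be improved by any $N+1$ vertical profiles, polynomial or not. Theorem~\ref{curved} shows that for $n=1$ a change of coordinates gives the order $4N+2$ over a variable bottom. All these results concern the Hamiltonians at fixed $N$, and we do not study the initial value problem. When $n\geq3$ and $r\leq\frac n2+1$, we do not claim that our sufficient conditions are necessary.

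We use several known ideas. The interpretation of the model as a Galerkin method for \eqref{Laplace} is explained by V. Duch\^ene~\cite{Duchene}. Optimal bases and approximation theorems for such methods go back to M. Vogelius and I. Babu\v{s}ka~\cite{VB}, who treated domains of constant thickness. Our comparison function is the classical shallow water expansion (see D. Lannes~\cite{Lannes}), which we build on smoothed data and estimate by frequency decompositions in the manner of J.-M. Bony~\cite{Bony}. Conformal coordinates following the bottom were used for other models by A. Nachbin~\cite{Nachbin} and V. P. Ruban~\cite{Ruban}.

%------------------------------------------------------------------------------
\section{Preliminaries}
Throughout the paper $\eta,b\in W^{1,\infty}(\R^n)$ and $\nabla\phi\in L^2$. Unless stated otherwise, $H$ may vanish or change sign, and $\omega=\{H>0\}$ denotes the wet region. We put
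\[
a(u,v)=\iint_\Omega(\nabla u\cdot\nabla v+\delta^{-2}\partial_zu\,\partial_zv)\dd x\dd z,\qquad \|u\|_E=a(u,u)^{1/2}.
\]
Let $V$ be the space of $v\in H^1_{\rm loc}(\Omega)$ such that $\|v\|_E<\infty$ and $v(x,\eta(x))=0$ for almost every $x\in\omega$. Its elements satisfy
\begin{equation}\label{Poincare}
|v(x,z)|^2\leq H(x)\int_\beta^\eta|\partial_zv(x,z')|^2\dd z',
\end{equation}
so that $(V,a)$ is a Hilbert space. Let $V_I$ be the closed subspace of those $v$ for which $v(x,\cdot)\in{\rm span}\{\zeta^p\,;\,p\in I\}$ for almost every $x$. Regarding $\phi$ as independent of $z$, we define $\Phi$ and $\Pa$ as the minimizers of $\|\cdot\|_E$ on $\phi+V$ and $\phi+V_I$, respectively, and
\[
\E(\phi)=\tfrac12\|\Pa\|_E^2-\tfrac12\|\Phi\|_E^2.
\]
The function $\Phi$ is the variational solution to \eqref{Laplace}. If $\inf H>0$, the Euler--Lagrange equations for $\Pa$ are $a(\Pa,(\zeta^{p_i}-H^{p_i})u)=0$ for $u\in H^1$ and $1\leq i\leq N$. These are the compatibility conditions by which $\Pa$ is defined in~\cite{DI}. Since the potential energies cancel, the two definitions of $\E$ agree.

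As $a(\Phi,v)=0$ for $v\in V$, we have
\begin{equation}\label{Pyth}
\|\Psi\|_E^2-\|\Phi\|_E^2=\|\Psi-\Phi\|_E^2\qquad\mbox{for }\Psi\in\phi+V,
\end{equation}
and therefore
\begin{equation}\label{Cea}
\sqrt{2\E(\phi)}=\|\Phi-\Pa\|_E=\min_{\Psi\in\phi+V_I}\|\Phi-\Psi\|_E.
\end{equation}
In particular, $\sqrt{\E}$ is a seminorm bounded by $C\|\nabla\phi\|_0$.

\begin{lemma}\label{residual}
Let $W$ be smooth on $\R^{n+1}$ with $\|W\|_E<\infty$, and put
\begin{gather*}
g=\phi-W|_{z=\eta},\qquad R_\Omega=\Delta W+\delta^{-2}\partial_z^2W,\\
R_\Sigma=(\nabla b\cdot\nabla W-\delta^{-2}\partial_zW)|_{z=\beta}.
\end{gather*}
Then, with a constant depending only on $\sup H$,
\[
\|\Phi-W\|_E\lesssim\|\nabla g\|_0+\delta\|R_\Omega\|_{L^2(\Omega)}+\delta\|R_\Sigma\|_0.
\]
\end{lemma}

\begin{proof}[{\bf Proof}.]
We may assume that the right-hand side is finite. If $v\in V$ vanishes for $x$ outside a compact subset of $\omega$, Green's formula gives
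\[
a(W,v)=-\iint_\Omega R_\Omega v\dd x\dd z+\int_\omega R_\Sigma\,v|_{z=\beta}\dd x.
\]
Such $v$ are dense in $V$. Indeed, the gradient of $\chi_\epsilon=\min\{1,(H/\epsilon-1)_+\}$ is $O(1/H)$ and vanishes where $H>2\epsilon$, while $v/H\in L^2(\Omega)$ by \eqref{Poincare}. Hence $\chi_\epsilon v\to v$ in $V$, and it remains to truncate at infinity. By \eqref{Poincare} again,
\[
|a(W,v)|\lesssim\delta\bigl(\|R_\Omega\|_{L^2(\Omega)}+\|R_\Sigma\|_0\bigr)\|v\|_E\qquad\mbox{for }v\in V.
\]
We conclude by taking $v=\Phi-W-g$, for which $\|v\|_E^2=-a(W,v)-a(g,v)$.
\end{proof}

We next fix the function spaces. The letters $\lambda$ and $\mu$ denote dyadic numbers $1,2,4,\ldots$. Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq\frac32$. We put $f_\lambda=\chi(D/\lambda)f$ and $P_\mu f=f_\mu-f_{\mu/2}$ for $\mu\geq2$. The norm of $H^k_\ul$ is the supremum of the $H^k$ norms on unit balls, and $L^2_\ul=H^0_\ul$. A function $f\in L^2_\ul$ belongs to $B^\sigma_\ul$ if $\sup_{\mu\geq2}\mu^\sigma\|P_\mu f\|_{L^2_\ul}<\infty$. For $\tau\geq0$ we also put
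\[
[f]_{\sigma,\tau}=\sup_{\mu\geq2}\ \sup_{\|u\|_\tau\leq1}\mu^\sigma\|uP_\mu f\|_0.
\]
The following facts, in which $k\geq0$ is an integer, are standard. The second follows from a partition of unity and the product law $H^k\cdot H^\tau\subset H^k$, valid for $\tau>\frac n2$ and $\tau\geq k$.
\begin{itemize}
\item[(F1)] $[f]_{\sigma,\tau}\lesssim\|f\|_{W^{k,\infty}}$ if $\sigma\leq k$.
\item[(F2)] If $\tau>\frac n2$, then $[f]_{\sigma,\tau}<\infty$ if and only if $f\in B^\sigma_\ul$. If also $\tau\geq k$, then $\|fu\|_k\lesssim\|f\|_{H^k_\ul}\|u\|_\tau$.
\item[(F3)] $B^\sigma_\ul\subset H^k_\ul\subset B^k_\ul$ if $\sigma>k$.
\end{itemize}
The function $\partial^\alpha P_\mu f$ is the convolution of $P_\mu f$ with a kernel of $L^1$ norm $O(\mu^{|\alpha|})$, and $\|\cdot\|_\tau$ is invariant under translations. Hence, if $\|f\|_{W^{1,\infty}}+[f]_{\sigma,\tau}\lesssim1$, then
\begin{equation}\label{LP}
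\begin{aligned}
\|u\,\partial^\alpha P_\mu f\|_0&\lesssim\mu^{|\alpha|-\sigma}\|u\|_\tau &&\mbox{for all }\alpha,\\
\|u\,\partial^\alpha(f-f_\lambda)\|_0&\lesssim\lambda^{|\alpha|-\sigma}\|u\|_\tau &&\mbox{for }|\alpha|\leq1.
\end{aligned}
\end{equation}
The second line follows from the first by summation if $\sigma>1$, and from the Lipschitz bound if $\sigma\leq1$. Finally, $\mathscr{S}_0$ denotes the set of real functions whose Fourier transform belongs to $C_c^\infty$. It is dense for each of the seminorms $\|\nabla\phi\|_r$.

%------------------------------------------------------------------------------
\section{Approximate velocity potential}
We apply the shallow water expansion to the smoothed data $(\eta_\lambda,\beta_\lambda,\phi_\lambda)$. For an integer $L\geq1$ we put $\Phi_0=\phi_\lambda$ and
\begin{equation}\label{W}
\Phi_{m+1}=\int_z^{\eta_\lambda}\nabla\cdot\biggl(\int_{\beta_\lambda}^{z'}\nabla\Phi_m(x,z'')\dd z''\biggr)\dd z',
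\qquad W=\sum_{m=0}^L\delta^{2m}\Phi_m.
\end{equation}
Then $\partial_z^2\Phi_{m+1}=-\Delta\Phi_m$, and $\partial_z\Phi_{m+1}=\nabla b_\lambda\cdot\nabla\Phi_m$ on $z=\beta_\lambda$. It follows that
\begin{equation}\label{Weq}
\begin{gathered}
W|_{z=\eta_\lambda}=\phi_\lambda,\qquad R_\Omega=\delta^{2L}\Delta\Phi_L,\\
(\nabla b_\lambda\cdot\nabla W-\delta^{-2}\partial_zW)|_{z=\beta_\lambda}
=\delta^{2L}\nabla b_\lambda\cdot(\nabla\Phi_L)|_{z=\beta_\lambda}=:R_\Sigma'.
\end{gathered}
\end{equation}
By induction, for $m\geq1$ the function $\Phi_m$ is a polynomial in $z$ of the form
\begin{equation}\label{top}
\Phi_m=\frac{z^{2m}}{(2m)!}(-\Delta)^m\phi_\lambda+\frac{z^{2m-1}}{(2m-1)!}(-\Delta)^{m-1}\nabla\cdot(\beta_\lambda\nabla\phi_\lambda)+\cdots,
\end{equation}
where the dots stand for lower powers. It is even in $\zeta$ when $b$ is constant.

By a {\em term of order $\ell$} we mean a product
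\[
\m=\partial^\gamma\phi_\lambda\prod_i\partial^{\alpha_i}(f_i)_\lambda,\qquad
f_i\in\{\eta,\beta\},\quad|\gamma|\geq1,\quad|\gamma|+\sum_i|\alpha_i|=\ell.
\]
We call it {\em good} if $|\gamma|\geq2$ or if some factor $\beta_\lambda$ is differentiated. Linear combinations of good terms are stable under differentiation and under multiplication by $\eta_\lambda$ and $\beta_\lambda$. Since
\begin{equation}\label{Phi1}
\partial_z\Phi_1=\nabla\beta_\lambda\cdot\nabla\phi_\lambda-(z-\beta_\lambda)\Delta\phi_\lambda,
\end{equation}
the coefficients of $\Phi_m$, $m\geq1$, are linear combinations of good terms of order $2m$.

In the next two lemmas we assume that $1\leq s\leq r$, that $\|\nabla\phi\|_r\leq1$, and that
\begin{equation}\label{hyp}
\|\eta\|_{W^{1,\infty}}+\|b\|_{W^{1,\infty}}+[\eta]_{s-1,r-1}+[b]_{s,r}\leq M.
\end{equation}
The constants depend on $\eta$ and $b$ only through $M$.

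\begin{lemma}\label{terms}
Let $\m$ be a term of order $\ell$ and let $|\alpha|\leq1$.
\begin{itemize}
\item[{\rm(i)}] $\|\m\,\partial^\alpha(b-b_\lambda)\|_0\lesssim\lambda^{\ell+|\alpha|-1-s}$.
\item[{\rm(ii)}] If $\m$ is good, then $\|\m\,\partial^\alpha(\eta-\eta_\lambda)\|_0\lesssim\lambda^{\ell+|\alpha|-1-s}$.
\item[{\rm(iii)}] If $\m$ is good and $\ell>s+1$, then $\|\m\|_0\lesssim\lambda^{\ell-1-s}$.
\end{itemize}
Suppose in addition that
\begin{equation}\label{little}
s\mbox{ is an integer},\qquad\eta\in H^{s-1}_\ul,\qquad b\in H^s_\ul,\qquad\phi\in\mathscr{S}_0.
\end{equation}
Then in each case the ratio of the left-hand side to the right-hand side tends to zero as $\lambda\to\infty$.
\end{lemma}

\begin{proof}[{\bf Proof}.]
We have $\|\partial^{\alpha_i}(f_i)_\lambda\|_{L^\infty}\lesssim\lambda^{(|\alpha_i|-1)_+}$ and
\[
\|\partial^\gamma\phi_\lambda\|_r\lesssim\lambda^{|\gamma|-1},\qquad
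\|\partial^\gamma\phi_\lambda\|_{r-1}\lesssim\lambda^{(|\gamma|-2)_+}.
\]
Writing $\m=hu$ with $u=\partial^\gamma\phi_\lambda$, we deduce
\begin{equation}\label{hu}
\|h\|_{L^\infty}\|u\|_r\lesssim\lambda^{\ell-1},\qquad
\|h\|_{L^\infty}\|u\|_{r-1}\lesssim\lambda^{\ell-2}\quad\mbox{if $\m$ is good}.
\end{equation}
Together with \eqref{LP}, this gives (i) and (ii).

To prove (iii), let $\m(\mu)$ be the term $\m$ with $\mu$ in place of $\lambda$. Then $\|\m(1)\|_0\lesssim1$. The difference $\m(\mu)-\m(\mu/2)$ is a sum of products in which one factor carries $P_\mu$ and the others are smoothed at frequency $\mu$ or $\mu/2$. If $P_\mu$ falls on $\phi$, we use $\|\partial^\gamma P_\mu\phi\|_0\lesssim\mu^{|\gamma|-1-s}$. If it falls on $\beta$ or $\eta$, we use \eqref{LP} and the bounds \eqref{hu} for the remaining factors, noting that a good term stays good when a factor containing $\eta$ is removed. In all cases the $L^2$ norm is $O(\mu^{\ell-1-s})$. Summing over $\mu\leq\lambda$ gives (iii).

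Under \eqref{little} we have $\phi_\mu=\phi$ for large $\mu$, and $|\partial^\gamma\phi_\mu|\lesssim\rho=(1+|x|)^{-n-1}$ uniformly in $\mu$. Let $f\in H^k_\ul$. Then $\mu^{k-|\alpha|}\partial^\alpha P_\mu f$ is a sum of convolutions of $k$-th derivatives of $f$ with Schwartz kernels of mean zero at scale $1/\mu$. Translations are continuous in $L^2(\rho^2{\rm d}x)$, so that $\|\rho\,\partial^\alpha P_\mu f\|_0=o(\mu^{|\alpha|-k})$. We also have $\|\rho\,\partial^\alpha(f-f_\lambda)\|_0=o(\lambda^{|\alpha|-k})$, by summation if $|\alpha|<k$ and by the same continuity if $|\alpha|=k$. For $k=0$ and $|\alpha|=1$ this is clear when $f$ is Lipschitz. We now repeat the proof with these bounds in place of \eqref{LP}.
\end{proof}

\begin{lemma}\label{approx}
If $s<2L+1$ and $\delta\lambda\leq1$, then $W$ and $g=\phi-W|_{z=\eta}$ satisfy
\[
\|\Phi-W\|_E+\|\nabla g\|_0\lesssim\lambda^{-s}.
\]
Under \eqref{little} the left-hand side is $o(\lambda^{-s})$ as $\lambda\to\infty$, uniformly in $\delta\leq1/\lambda$.
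\end{lemma}

\begin{proof}[{\bf Proof}.]
We estimate the three quantities in Lemma~\ref{residual}. By \eqref{Weq},
\[
g=\phi-\phi_\lambda-[W]_{z=\eta_\lambda}^{z=\eta}.
\]
We have $\|\nabla(\phi-\phi_\lambda)\|_0\lesssim\lambda^{-s}$. The gradient of the bracket is bounded pointwise by a sum of expressions $C\delta^{2m}|\m\,\partial^\alpha(\eta-\eta_\lambda)|$, where $|\alpha|\leq1$ and $\m$ is good of order at most $2m+1-|\alpha|$. By Lemma~\ref{terms} (ii), each has norm $O((\delta\lambda)^{2m}\lambda^{-s})$.

Next, $R_\Sigma'$ and the coefficients of $R_\Omega$ are $\delta^{2L}$ times combinations of good terms of order $2L+2>s+1$. By (iii),
\[
\delta\|R_\Omega\|_{L^2(\Omega)}+\delta\|R_\Sigma'\|_0\lesssim(\delta\lambda)^{2L+1}\lambda^{-s}.
\]
Finally,
\[
R_\Sigma-R_\Sigma'=\nabla(b-b_\lambda)\cdot(\nabla W)|_{z=\beta}
+\bigl[\nabla b_\lambda\cdot\nabla W-\delta^{-2}\partial_zW\bigr]_{z=\beta_\lambda}^{z=\beta}.
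\]
Since $\partial_z\Phi_0=0$, this is bounded by a sum of expressions $C\delta^{2m}|\m\,\partial^\alpha(b-b_\lambda)|$, where $m\geq0$, $|\alpha|\leq1$, and $\m$ has order at most $2m+2-|\alpha|$. By (i), $\delta\|R_\Sigma-R_\Sigma'\|_0\lesssim\delta\lambda^{1-s}\leq\lambda^{-s}$. The last assertion follows in the same way from that of Lemma~\ref{terms}.
\end{proof}

%------------------------------------------------------------------------------
\section{Consistency}
We can now state the upper bound. No condition is imposed on the sign of $H$ or on the shoreline $\partial\omega$.

\begin{theorem}\label{upper}
Let $0\leq s\leq\min\{r,2K+1\}$ and $\|\eta\|_{W^{1,\infty}}+\|b\|_{W^{1,\infty}}\leq M$. If $s>1$, assume \eqref{hyp}. In the critical case, assume also that $\|bu\|_s\leq M\|u\|_r$ for all $u\in H^r$. Then
\[
0\leq\E(\phi)\leq C\delta^{2s}\|\nabla\phi\|_r^2
\]
for all $\delta\in(0,1]$ and all $\phi$ with $\nabla\phi\in H^r$, where $C$ depends only on $n,I,s,r$, and $M$.
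\end{theorem}

To describe the leading term, we introduce the numbers
\[
c_k=\prod_{i=1}^N\frac{k-p_i}{k+p_i-1}\qquad(k\geq1),
\]
which vanish exactly for $k\in I$, and the differential operators
\[
T_{2m}\phi=(-\Delta)^m\phi,\qquad
T_{2m+1}\phi=(-\Delta)^m\nabla\cdot(b\nabla\phi)+b(-\Delta)^{m+1}\phi.
\]
The derivatives of order $2m+2$ cancel in $T_{2m+1}$, and its part of order $2m+1$ is $(2m+1)\nabla b\cdot\nabla(-\Delta)^m$.

\begin{theorem}\label{limit}
Let $\eta\in H^{2K}_\ul$ and $b\in H^{2K+1}_\ul$, and let $r$ be such that the hypotheses of Theorem~\ref{upper} hold with $s=2K+1$. If $\nabla\phi\in H^r$, then
\[
\lim_{\delta\to0}\frac{\E(\phi)}{\delta^{4K+2}}
=\mathscr{Q}(\phi):=\frac12\iint_\Omega\biggl(\sum_{k=2K+1}^{2K+2}c_k\frac{\zeta^{k-1}}{(k-1)!}T_k\phi\biggr)^2\dd x\dd z.
\]
\end{theorem}

\begin{remark}
By {\rm(F1)}, Theorem~\ref{upper} gives in every dimension
\[
0\leq\E(\phi)\leq C\delta^{4K+2}\|\nabla\phi\|_{2K+1}^2
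\]
if $\eta\in W^{2K,\infty}\cap W^{1,\infty}$ and $b\in W^{2K+1,\infty}$. One may instead take $\eta\in H^m$ with $m\geq2K$ and $m>\frac n2+1$, because then
\[
\|uP_\mu\eta\|_0\lesssim\|u\|_{2K}\|P_\mu\eta\|_{m-2K}\lesssim\mu^{-2K}\|u\|_{2K}\|\eta\|_m.
\]
Since $\|\nabla\phi\|_{2K+1}^2\leq\|\nabla\phi\|_{4K+2}\|\nabla\phi\|_0$, this contains \eqref{old}.
\end{remark}

\begin{remark}
By {\rm(F1)--(F3)}, any $r\geq2K+1$ is allowed in Theorem~\ref{limit} if $n\leq2$ or $r>\frac n2+1$. In the case {\rm(H1)} we have $c_{2N+2}=(2N+1)!/(4N+1)!!$, so that
\[
\mathscr{Q}(\phi)=\frac{1}{2(4N+3)((4N+1)!!)^2}\int_\omega H^{4N+3}|\Delta^{N+1}\phi|^2\dd x.
\]
\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{upper}}.]
Suppose first that $s\geq1$; for $s=1$, (F1) gives \eqref{hyp} with a larger $M$. We normalize $\|\nabla\phi\|_r\leq1$, take $L=K+1$, and choose $\lambda$ so that $\frac12<\delta\lambda\leq1$. Expanding \eqref{top} in powers of $\zeta$, we find
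\begin{equation}\label{split}
W=W^\flat+\delta^{2K+2}\bigl(A_{2K+1}\zeta^{2K+1}+A_{2K+2}\zeta^{2K+2}\bigr),
\end{equation}
where
\begin{align*}
(2K+2)!\,A_{2K+2}&=(-\Delta)^{K+1}\phi_\lambda,\\
(2K+1)!\,A_{2K+1}&=(-\Delta)^K\nabla\cdot(b_\lambda\nabla\phi_\lambda)+b(-\Delta)^{K+1}\phi_\lambda.
\end{align*}
The polynomial $W^\flat$ has degree at most $2K$ in $\zeta$ and is even if $b$ is constant. Hence it contains only powers belonging to $I$. We claim that
\begin{equation}\label{Ak}
\|A_k\|_0+\lambda^{-1}\|\nabla A_k\|_0\lesssim\lambda^{2K+1-s}\qquad\mbox{for }k\in\{2K+1,2K+2\}\setminus I.
\end{equation}
By Bernstein's inequality, we only need to bound the $L^2$ norm of $\Delta^K\nabla\cdot(b_\lambda\nabla\phi_\lambda)$ when $b$ is not constant and $2K+1\notin I$. If $s<2K+1$, we use Lemma~\ref{terms} (iii). Otherwise we are in the critical case, and $\|b_\lambda\nabla\phi_\lambda\|_s\lesssim1$ because $b_\lambda$ is an average of translates of $b$.

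For $k\geq1$, let $q_k(y)$ be the polynomial in $y^k+{\rm span}\{y^p\,;\,p\in I\}$ determined by
\[
q_k(1)=0,\qquad\int_0^1q_k'(y)y^{p_i-1}\dd y=0\quad(1\leq i\leq N).
\]
It is zero if $k\in I$. We put
\[
\Theta=\sum_{k=2K+1}^{2K+2}A_kH^kq_k(\zeta/H).
\]
Since $0<\zeta<H$ in $\Omega$, the first derivatives of $H^kq_k(\zeta/H)$ are $O(H^{k-1})$. They are therefore bounded even where $H$ is small, and
\begin{equation}\label{Theta}
\|\partial_z\Theta\|_{L^2(\Omega)}\lesssim\sum_{k\notin I}\|A_k\|_0,\qquad
\|\nabla\Theta\|_{L^2(\Omega)}\lesssim\sum_{k\notin I}\|A_k\|_1.
\end{equation}
By construction $W+g-\delta^{2K+2}\Theta\in\phi+V_I$, so that \eqref{Cea} gives
\begin{equation}\label{compare}
\sqrt{2\E(\phi)}\leq\|\Phi-W-g\|_E+\delta^{2K+2}\|\Theta\|_E.
\end{equation}
The right-hand side is $O(\delta^s)$ by Lemma~\ref{approx}, \eqref{Ak}, and \eqref{Theta}.

Now let $s<1$. The hypotheses of the case $s=r=1$ hold for all $\eta,b\in W^{1,\infty}$. Applying that case to $\phi_\lambda$, we obtain
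\[
\sqrt{\E(\phi)}\lesssim\delta\|\nabla\phi_\lambda\|_1+\|\nabla(\phi-\phi_\lambda)\|_0\lesssim\delta^s\|\nabla\phi\|_s.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{limit}}.]
Both seminorms $\delta^{-2K-1}\sqrt{\E}$ and $\sqrt{\mathscr{Q}}$ are bounded by $C\|\nabla\phi\|_r$; for the second, note that $c_{2K+1}T_{2K+1}=0$ outside the critical case. We may thus assume that $\phi\in\mathscr{S}_0$, so that \eqref{little} holds with $s=2K+1$. We keep the preceding notation. As $\delta\to0$ we have $A_k\to T_k\phi/k!$ in $L^2$, and $\delta\|\nabla A_k\|_0\to0$ by Lemma~\ref{terms} (iii) with $\ell=2K+3$. Hence \eqref{Theta}, \eqref{compare}, and Lemma~\ref{approx} give
\[
\sqrt{2\E(\phi)}\leq\delta^{2K+1}\bigl(\|\partial_z\Theta\|_{L^2(\Omega)}+o(1)\bigr).
\]
On each vertical segment, $\partial_z(W-\Pa-\delta^{2K+2}\Theta)$ is a combination of the $\zeta^{p_i-1}$, $i\geq1$, and is therefore orthogonal to $\partial_z\Theta$. Thus
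\begin{align*}
\sqrt{2\E(\phi)}&\geq\delta^{-1}\|\partial_z(W-\Pa)\|_{L^2(\Omega)}-\|\Phi-W\|_E\\
&\geq\delta^{2K+1}\bigl(\|\partial_z\Theta\|_{L^2(\Omega)}-o(1)\bigr).
\end{align*}

It remains to evaluate the norm, which is the classical computation behind M\"untz's theorem. For $k\notin I$, the integral $\int_0^1q_k'(y)y^{p-1}\dd y$ is a rational function of $p$. It vanishes at infinity and at $p_1,\ldots,p_N$, has at most simple poles at $1-p_1,\ldots,1-p_N$, and has one further simple pole at $1-k$, with residue $k$. It therefore equals $kc_kc_p/(k+p-1)$. This gives $\int_0^1q_k'q_l'\dd y=klc_kc_l/(k+l-1)$ for all $k,l\geq1$, and
\[
\|\partial_z\Theta\|_{L^2(\Omega)}^2=\iint_\Omega\Bigl(\sum_kkc_kA_k\zeta^{k-1}\Bigr)^2\dd x\dd z\longrightarrow2\mathscr{Q}(\phi).\qedhere
\]
\end{proof}

%------------------------------------------------------------------------------
\section{Necessity of the conditions}
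In this section we assume that $\inf H>0$. Some assumption on the depth is needed for a converse, since $\E$ does not depend on the values of $\eta$ and $b$ in the dry region.

Let $d=\max\{p_N,2K+2\}$. For a polynomial $F=\sum_{k=0}^dF_k(x)z^k$, the equivalence of norms in finite dimension gives
\begin{equation}\label{coeff}
\sum_{k=0}^d\|\nabla F_k\|_0+\delta^{-1}\sum_{k=1}^d\|F_k\|_0\lesssim\|F\|_E.
\end{equation}
We associate with $F$ the vector field
\[
G(F)=\int_0^\beta\nabla F\dd z=\sum_{k=0}^d\frac{\beta^{k+1}}{k+1}\nabla F_k.
\]
A polynomial in $z$ which is close to a solution of \eqref{Laplace} must be small at horizontal frequency $1/\delta$. The next lemma turns this into separate information on the surface and on the bottom.

\begin{lemma}\label{rigid}
Let $\delta=1/\mu$, and let $F$ be as above with $\|F\|_E<\infty$ and $P_\mu F_k=0$ for all $k$. Put $\varepsilon=\|\Phi-\Pa\|_E$ and $\varepsilon'=\|\Phi-F\|_E$. Then
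\[
\delta^{-2}\|P_\mu(\phi-F|_{z=\eta})\|_0+\|P_\mu\nabla\cdot G(F)\|_0\lesssim\delta^{-1}\varepsilon+\varepsilon'.
\]
\end{lemma}

\begin{proof}[{\bf Proof}.]
Write $\Pa=\sum_{k=0}^d\psi_k(x)z^k$ and put $\psi_k=0$ for $k>d$. If $\theta\in W^{1,\infty}(\Omega)$ vanishes on $z=\eta$ and $u\in H^1$, then
\begin{equation}\label{test}
|a(\Pa,u\theta)|=|a(\Pa-\Phi,u\theta)|\lesssim\varepsilon\bigl(\|\nabla u\|_0+\delta^{-1}\|u\|_0\bigr).
\end{equation}
To compute the left-hand side we integrate by parts in $z$ and use
\[
\int_\beta^\eta z^l\nabla(u\theta)\dd z=\nabla\Bigl(u\int_\beta^\eta z^l\theta\dd z\Bigr)+u\,\theta|_{z=\beta}\,\beta^l\nabla\beta.
\]

By inverting the Gram matrix of $1,z,\ldots,z^d$ for the weight $(\eta-z)(z-\beta)$, we obtain $\theta_0,\ldots,\theta_d\in W^{1,\infty}(\Omega)$ vanishing on both boundaries and such that, for $0\leq l\leq d$, the integral $\int_\beta^\eta z^l\theta_k\dd z$ is $1$ if $l=k$ and $0$ otherwise. Then
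\[
a(\Pa,u\theta_k)=\int_{\R^n}\bigl(\nabla\psi_k\cdot\nabla u-\delta^{-2}(k+1)(k+2)\psi_{k+2}u\bigr)\dd x.
\]
Taking $u=P_\mu^2\psi_k$ in \eqref{test}, we get $\|P_\mu\psi_k\|_0\lesssim\|P_\mu\psi_{k+2}\|_0+\delta\varepsilon$. By descending induction,
\begin{equation}\label{psik}
\|P_\mu\psi_k\|_0\lesssim\delta\varepsilon\qquad(0\leq k\leq d).
\end{equation}
Adding to $(\eta-z)/H$ a combination of the $\theta_k$ with coefficients in $W^{1,\infty}(\R^n)$, we obtain $\theta_*$ which equals $0$ on the surface and $1$ on the bottom, and satisfies $\int_\beta^\eta z^l\theta_*\dd z=-\int_0^\beta z^l\dd z$ for $0\leq l\leq d$. Then
\[
a(\Pa,u\theta_*)=-\int_{\R^n}\bigl(G(\Pa)\cdot\nabla u+\delta^{-2}\psi_1u\bigr)\dd x,
\]
and \eqref{test} and \eqref{psik} give by duality
\begin{equation}\label{Gapp}
\|P_\mu\nabla\cdot G(\Pa)\|_0\lesssim\delta^{-1}\varepsilon.
\end{equation}

Now let $U=\Pa-F=\sum_kU_kz^k$. Then $P_\mu U_k=P_\mu\psi_k$ and $\|U\|_E\leq\varepsilon+\varepsilon'$. The commutator of $P_\mu$ with a Lipschitz function has norm $O(\delta)$ on $L^2$. By \eqref{coeff} and \eqref{psik},
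\[
P_\mu(\phi-F|_{z=\eta})=\sum_{k=0}^d\eta^kP_\mu\psi_k+\sum_{k=1}^d[P_\mu,\eta^k]U_k
\]
therefore has norm $O(\delta\varepsilon+\delta^2\varepsilon')$. Commuting $P_\mu$ with $\beta^{k+1}$ in the same way, we find $\|P_\mu G(U)\|_0\lesssim\varepsilon+\delta\varepsilon'$. Bernstein's inequality and \eqref{Gapp} complete the proof.
\end{proof}

We come to the main result of the paper.

\begin{theorem}\label{iff}
Let $\eta,b\in W^{1,\infty}$ with $\inf H>0$, and let $s>0$ and $r\geq0$. If \eqref{main} holds with a constant independent of $\delta\in(0,1]$ and $\phi$, then the conditions \eqref{conditions} are satisfied. Conversely, if $n\leq2$ or $r>\frac n2+1$, then \eqref{conditions} implies \eqref{main}.
\end{theorem}

\begin{remark}
In the case {\rm(H2)}, the models with $N=2K$ and $N=2K+1$ have exactly the same order. The additional unknown weakens the requirement on the bottom from $H^{2K+1}_\ul$ to $B^{2K+1}_\ul$.
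\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{iff}}.]
The converse follows from Theorem~\ref{upper}. Its hypotheses are automatic if $s\leq1$. If $s>1$, then $r>\frac n2$ and (F2) gives those on $b$. The one on $\eta$ follows from (F1) if $s\leq2$, and from (F2) if $s>2$, since then $r-1>\frac n2$. From now on we assume \eqref{main}.

\medskip\noindent
{\em Step 1: $s\leq r$.}
Take $\delta=1/\mu$ and a nonzero $\phi\in\mathscr{S}_0$ with spectrum in $\frac34\mu\leq|\xi|\leq\mu$, so that $P_\mu\phi=\phi$. Lemma~\ref{rigid} with $F=0$ gives $\|\nabla\phi\|_0\lesssim\varepsilon+\delta\|\nabla\phi\|_0$, whereas $\varepsilon\lesssim\mu^{r-s}\|\nabla\phi\|_0$. Letting $\mu\to\infty$, we see that $s\leq r$. In the remaining steps we may enlarge $r$, and we assume that $r>\frac n2+1$.

\medskip\noindent
{\em Step 2: the iteration.}
Put $s_*=\min\{s,2K+2\}$ and $\kappa=1/(s_*+1)$. The statement
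\begin{equation}\label{level}
\eta\in B^{t-1}_\ul,\qquad b\in B^t_\ul
\end{equation}
is true for $t\leq1$. We assume it for some $t\in[1,s_*)$, and prove it for $t'=\min\{s_*,t+\kappa\}$ in Steps 3 and 4. Finitely many repetitions then give \eqref{level} for $t=s_*$.

Let $\mu$ be large, $\delta=1/\mu$, and let $\lambda$ be the largest dyadic number not exceeding $\mu^{1-\kappa}$. We fix $\varphi\in\mathscr{S}_0$ and put $\phi=\varphi(\cdot-x_0)$ and $\rho=(1+|x-x_0|)^{-n-1}$. All constants below are independent of $\mu$ and of $x_0\in\R^n$. Let $W$ be given by \eqref{W} with $L=K+1$. For large $\mu$ we have $\phi_\lambda=\phi$, and each of the finitely many terms $\m$ that occur has spectrum in $|\xi|\leq C\lambda\leq\mu/16$.

By (F2) and Lemma~\ref{approx} with $t$ in place of $s$, we have $\|\Phi-W\|_E\lesssim\lambda^{-t}$. Since $\kappa t\leq1-\kappa$, we also have $\lambda^{-t}\lesssim\mu^{1-t'}$. Lemma~\ref{rigid} with $F=W$ now yields
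\begin{equation}\label{info}
\delta^{-2}\|P_\mu(\phi-W|_{z=\eta})\|_0+\|P_\mu\nabla\cdot G(W)\|_0\lesssim\mu^{1-t'}.
\end{equation}

We need two further observations. First, the Lipschitz bounds give
\begin{equation}\label{pointwise}
|\m|\lesssim\lambda^{\ell-2}\rho\qquad\mbox{for every good term of order }\ell.
\end{equation}
Second, if $w\in\mathscr{S}_0$ has spectrum in $|\xi|\leq\mu/16$ and $|\nabla w|\leq A\rho$, then for $f\in L^\infty$
\begin{equation}\label{comm}
\|P_\mu(wf)-wP_\mu f\|_0\lesssim A\mu^{-1}\|\widetilde P_\mu f\|_{L^2_\ul},\qquad\widetilde P_\mu=P_{\mu/2}+P_\mu+P_{2\mu}.
\end{equation}
Indeed, the function on the left is $[P_\mu,w]\widetilde P_\mu f$. We have $|w(x)-w(x-y)|\lesssim A|y|(1+|y|)^{n+1}\rho(x-y)$, and Young's inequality gives the bound.

\medskip\noindent
{\em Step 3: the surface.}
Put $w=\delta^{-2}(\partial_zW)|_{z=\eta_\lambda}$. By \eqref{Phi1} and \eqref{pointwise},
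\[
w=\nabla b_\lambda\cdot\nabla\phi-H_\lambda\Delta\phi+O(\delta^2\lambda^2\rho),\qquad|\nabla w|\lesssim\lambda\rho,
\]
and $|\partial_z^2W|\lesssim\delta^2\rho$ for bounded $z$. Taylor's formula gives
\[
\delta^{-2}(W|_{z=\eta}-\phi)=w(\eta-\eta_\lambda)+O(\rho|\eta-\eta_\lambda|^2).
\]
The remainder is $O(\lambda^{-t})$ in $L^2$, because $|\eta-\eta_\lambda|\lesssim\lambda^{-1}$ and $\|\eta-\eta_\lambda\|_{L^2_\ul}\lesssim\lambda^{1-t}$. As $P_\mu(w\eta_\lambda)=0$, it follows from \eqref{info} and \eqref{comm} that
\[
\|wP_\mu\eta\|_0\lesssim\mu^{1-t'}+\lambda\mu^{-t}\lesssim\mu^{1-t'}.
\]
Choose $\varphi$ with $\nabla\varphi(0)=0$ and $\Delta\varphi(0)\neq0$. For large $\mu$, $|w|$ is then bounded below by a positive constant on a ball of fixed radius about $x_0$. Since $x_0$ is arbitrary, $\eta\in B^{t'-1}_\ul$.

\medskip\noindent
{\em Step 4: the bottom.}
By \eqref{pointwise} we have $\nabla W=\nabla\phi+O(\delta^2\lambda\rho)$, so that
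\[
G(W)=\int_0^{\beta_\lambda}\nabla W\dd z+(b-b_\lambda)\nabla\phi+O(\delta^2\lambda\rho|b-b_\lambda|).
\]
The integral and $b_\lambda\nabla\phi$ are annihilated by $P_\mu$. The remainder contributes $O(\delta\lambda^{1-t})=O(\lambda^{-t})$ to $\|P_\mu\nabla\cdot G(W)\|_0$. Hence \eqref{info} gives $\|P_\mu(\nabla b\cdot\nabla\phi+b\Delta\phi)\|_0\lesssim\mu^{1-t'}$. Using \eqref{comm} and $b\in B^t_\ul$, we obtain
\[
\|\nabla\phi\cdot\nabla P_\mu b\|_0\lesssim\mu^{1-t'}+\mu^{-t}\lesssim\mu^{1-t'}.
\]
We apply this to $n$ functions $\varphi$ whose gradients at $0$ form a basis of $\R^n$. This yields $\|\nabla P_\mu b\|_{L^2_\ul}\lesssim\mu^{1-t'}$. Since $P_\mu b$ is recovered from its gradient by convolution with a kernel of $L^1$ norm $O(\mu^{-1})$, we conclude that $b\in B^{t'}_\ul$.

\medskip\noindent
{\em Step 5: $s\leq2K+1$.}
Otherwise $s_*>2K+1$, and \eqref{level} and (F3) give $\eta\in H^{2K}_\ul$ and $b\in H^{2K+1}_\ul$. By Theorem~\ref{limit} and \eqref{main}, $\mathscr{Q}$ vanishes on $C_c^\infty$, that is,
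\[
c_{2K+2}T_{2K+2}=0,\qquad c_{2K+1}T_{2K+1}=0.
\]
Thus $2K+2\in I$, and either $2K+1\in I$ or $\nabla b=0$. This contradicts the definition of $K$. In particular $s_*=s$.

\medskip\noindent
{\em Step 6: the critical case.}
We keep $\phi=\varphi(\cdot-x_0)$ but now take $\lambda=1/\delta$ large. By Lemma~\ref{approx} and \eqref{main}, $\|W-\Pa\|_E\lesssim\delta^{2K+1}$. Since $2K+1\notin I$, \eqref{split} shows that the coefficient of $\zeta^{2K+1}$ in $W-\Pa$ is $\delta^{2K+2}A_{2K+1}$. Hence $\|A_{2K+1}\|_0\lesssim1$ by \eqref{coeff}. We already know that $b\in H^{2K}_\ul$, so Leibniz's formula gives $\|\nabla\phi\cdot\nabla\Delta^Kb_\lambda\|_0\lesssim1$. Choosing $\varphi$ as in Step 4 and letting $\lambda\to\infty$, we find $\Delta^K\nabla b\in L^2_\ul$. Interior elliptic regularity shows that $b\in H^{2K+1}_\ul$.
\end{proof}

%------------------------------------------------------------------------------
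\section{Choice of the function system}
The derivation of the model allows the powers in \eqref{ansatz} to be replaced by other functions of $z$. We show that this never improves the orders of (H1) and (H2), even if the functions depend on $x$, $\delta$, $\eta$, and $b$ in an arbitrary way.

\begin{theorem}\label{barrier}
Let $\eta$ and $b$ have bounded derivatives of all orders, and let $\omega\neq\emptyset$. Put $K_*=N$ if $\nabla b=0$ on $\omega$, and $K_*=[N/2]$ otherwise. There exist $c,\delta_0>0$ and $N+2$ functions in $C_c^\infty(\R^n)$ with the following property. Let $\delta\leq\delta_0$, and for each $x\in\omega$ let $\mathscr{X}_x$ be a space of functions on $(\beta(x),\eta(x))$ of dimension at most $N+1$. Then, for at least one of these functions $\phi$,
\[
\|\Psi\|_E^2-\|\Phi\|_E^2\geq c\,\delta^{4K_*+2}
\]
for every $\Psi\in\phi+V$ such that $\Psi(x,\cdot)\in\mathscr{X}_x$ for almost every $x$.
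\end{theorem}

\begin{proof}[{\bf Proof}.]
If $\nabla b=0$ on $\omega$, let $J=\{0,2,\ldots,2N+2\}$ and take any $x_0\in\omega$ and any unit vector $e$. Otherwise let $J=\{0,1,\ldots,N+1\}$ and choose them so that $e\cdot\nabla b(x_0)\neq0$. For $l\in J$, let $\phi^l\in C_c^\infty$ be equal to $(e\cdot(x-x_0))^l$ near $x_0$. The matrix $(T_k\phi^l(x))_{k,l\in J}$ is triangular with nonzero diagonal at $x=x_0$. It is therefore invertible on a closed ball $B\subset\omega$ about $x_0$.

Let $\Phi^l$ be the solution to \eqref{Laplace} with data $\phi^l$, and let $W^l$ be given by \eqref{W} with $L=K_*+1$ and without smoothing. By \eqref{Weq}, Lemma~\ref{residual}, and \eqref{top},
\begin{equation}\label{Wl}
\|\Phi^l-W^l\|_E\lesssim\delta^{2K_*+3},\qquad
(\partial_z^kW^l)|_{z=\beta}=\delta^{2\lceil k/2\rceil}\bigl(T_k\phi^l+O(\delta^2)\bigr)
\end{equation}
for $k,l\in J$. Note that $2\lceil k/2\rceil\leq2K_*+2$ on $J$.

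We may assume that for each $l$ there is an admissible $\Psi^l\in\phi^l+V$, and we choose these arbitrarily. For almost every $x\in B$ the $N+2$ functions $\Psi^l(x,\cdot)$ are linearly dependent, say $\sum_l\gamma_l\Psi^l(x,\cdot)=0$ with $\sum_l\gamma_l^2=1$. The polynomial $F=\sum_l\gamma_lW^l(x,\cdot)$ has degree at most $2L$ and vanishes at $z=\eta(x)$. By \eqref{Wl} and the invertibility of the matrix, $\max_{k\in J}|\partial_z^kF(\beta(x))|\gtrsim\delta^{2K_*+2}$ for small $\delta$. Hence
\[
\delta^{4K_*+4}\lesssim\int_\beta^\eta|\partial_zF|^2\dd z\leq\sum_{l\in J}\int_\beta^\eta|\partial_z(W^l-\Psi^l)|^2\dd z.
\]
Integrating over $B$ and using \eqref{Wl}, we get $\max_l\|\Psi^l-\Phi^l\|_E^2\gtrsim\delta^{4K_*+2}$ for small $\delta$. Since the $\Psi^l$ were arbitrary, the theorem follows from \eqref{Pyth}.
\end{proof}

Thus a variable bottom halves the order whenever the profiles are prescribed along vertical lines. For $n=1$ this loss disappears along slightly curved lines. We define coordinates $(X,Z)$ by
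\begin{equation}\label{coord}
x+{\rm i}\delta z=X+{\rm i}\delta Z+{\rm i}\delta\sum_{k=0}^{2N}\frac{({\rm i}\delta Z)^k}{k!}\beta^{(k)}(X).
\end{equation}

\begin{theorem}\label{curved}
Let $n=1$ and $\|\eta\|_{W^{2N+2,\infty}}+\|b\|_{W^{4N+2,\infty}}\leq M$. There exist $C,\delta_0>0$, depending only on $N$ and $M$, such that for $\delta\leq\delta_0$ the formula \eqref{coord} defines coordinates on $\Omega$ with $0<Z\leq C$, and
\[
0\leq\inf_\Psi\|\Psi\|_E^2-\|\Phi\|_E^2\leq C\delta^{4N+2}\|\nabla\phi\|_{2N+1}^2,
\]
where $\Psi$ ranges over the elements of $\phi+V$ of the form $\sum_{i=0}^NZ^{2i}\phi_i(X)$.
\end{theorem}

\begin{proof}[{\bf Proof}.]
On the strip $|Z|\leq M+2$ we have $x=X+O(\delta^2)$ and $z=Z+\beta(X)+O(\delta^2)$ in $W^{2N+2,\infty}$. Hence $(X,Z)\mapsto(x,\zeta)$ is $O(\delta^2)$-close to the identity in $W^{1,\infty}$, and it fixes the line $Z=0$. For small $\delta$, the inverse and implicit function theorems show that $\Omega$ is the diffeomorphic image of $\widetilde\Omega=\{0<Z<\widetilde H(X)\}$, with $\widetilde H$ bounded in $W^{2N+2,\infty}$. The map $X\mapsto x(X,\widetilde H(X))$ is $O(\delta^2)$-close to the identity in the same norm. Therefore $\widetilde\phi(X)=\phi(x(X,\widetilde H(X)))$ satisfies $\|\nabla\widetilde\phi\|_{2N+1}\lesssim\|\nabla\phi\|_{2N+1}$.

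Let $\widetilde a$, $\widetilde\Phi$, and $\widetilde\Phi^{\rm app}$ be the objects of Section~2 for the flat-bottomed domain $\widetilde\Omega$, the data $\widetilde\phi$, and $p_i=2i$. We identify functions on $\Omega$ and on $\widetilde\Omega$. Applying the Cauchy--Riemann operator to \eqref{coord} gives a telescoping sum:
\[
(\partial_X+{\rm i}\delta^{-1}\partial_Z)(x+{\rm i}\delta z)={\rm i}\delta\frac{({\rm i}\delta Z)^{2N}}{(2N)!}\beta^{(2N+1)}(X).
\]
So $X+{\rm i}\delta Z\mapsto x+{\rm i}\delta z$ has Beltrami coefficient $O(\delta^{2N+1})$. As $\delta a$ and $\delta\widetilde a$ are the Dirichlet forms in these two complex variables,
\[
|a(u,v)-\widetilde a(u,v)|\lesssim\delta^{2N+1}\|u\|_E\|v\|_E,
\]
and the two energy norms are equivalent. For $v=\Phi-\widetilde\Phi\in V$ we have $\widetilde a(v,v)=\widetilde a(\Phi,v)-a(\Phi,v)$, whence $\|v\|_E\lesssim\delta^{2N+1}\|\nabla\phi\|_0$. Theorem~\ref{upper} on $\widetilde\Omega$ gives $\|\widetilde\Phi-\widetilde\Phi^{\rm app}\|_E\lesssim\delta^{2N+1}\|\nabla\phi\|_{2N+1}$. We conclude by \eqref{Pyth} with $\Psi=\widetilde\Phi^{\rm app}$.
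\end{proof}

%------------------------------------------------------------------------------
\end{document}
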